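# Globally Optimal Quantum State Transfer: The Exact Fidelity–Energy Trade-off for a Spin with Two Bounded Controls

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the transfer of a spin ½ between two states, pure or mixed, that commute with the drift. The two transverse controls are bounded independently, and the cost weighs fidelity against field energy. We solve this problem globally for every drift, amplitude bound, horizon and weight. An explicit family of Pontryagin extremals is shown to contain a solution, and every member that satisfies the boundary conditions is a global minimizer. The minimum energy is a strictly convex function of the fidelity. For zero weight we obtain the exact minimum time of a complete inversion at every field strength. We also give a terminating algorithm with a global error bound and solve a benchmark in closed form.

## I. Introduction

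Preparing a quantum state accurately with limited resources is a basic task in magnetic resonance, sensing and quantum computing. The Pontryagin Maximum Principle (PMP) is a standard tool for it, [1]. The PMP supplies candidates, called extremals, and the difficult step is usually to decide which of them is globally optimal.

Dehaghani and Aguiar, [2], building on [3], posed a fidelity–energy problem for the Liouville–von Neumann equation with a separate bound on each control. They derived necessary conditions and applied a shooting scheme to a spin ½, without a proof of optimality or convergence.

Known global results depend on the shape of the control set. If the cost and constraint involve only the modulus of the transverse field, the drift can be removed and resonant pulses are optimal, [4]–[6]. Time-optimal control with one bounded field is treated in [7]–[9]. More recent work studies time-optimal protocols in qubit lattices under varying constraints, [10], and computes minimum energies near a speed limit numerically, [11].

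With two independent bounds the control set is a square, which is not invariant under the drift. The closest result is due to Boscain, Grönberg, Long and Rabitz, [12]. They describe the bang-bang extremals of the minimum-time problem. They obtain the optimal synthesis for sufficiently weak controls, outside a neighborhood of the inverted state, and do not consider energy.

In this paper we prove three results which, to our knowledge, are new:

1. A global solution of the fidelity–energy problem on the square, for all parameter values (Theorems 1 and 3).
2. The minimum energy for every attainable fidelity, and its convexity (Theorem 2).
3. The minimum time for every population transfer, including complete inversion, with no weak-field assumption (Theorem 4).

The necessary conditions of [2] are stated for arbitrary states. Our results require the initial and target states to commute with the drift, as they do in the example of [2].

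Sections II and III describe the system and the problem. Section IV constructs the extremals, Section V proves their optimality, and Section VI shows that they cover all cases. Sections VII and VIII give the algorithm and the explicit results.

### Notation

Subscripts $z,\alpha$ on $\mathcal H$ denote partial derivatives. We write $\hat z=(0,0,1)$, $e=(e_1,e_2,0)=(\cos\alpha,\sin\alpha,0)$ and $e'=(-\sin\alpha,\cos\alpha,0)$. Planar vectors are identified with horizontal vectors in $\mathbb R^3$. The spin operators $S_x,S_y,S_z$ are half the Pauli matrices.

## II. System Description

Up to the signs of the field components, the model of [2] is

$$\dot\rho=-i[u_1S_x+u_2S_y+\omega S_z,\ \rho],\qquad |u_1|,|u_2|\le1,\tag{1}$$

with measurable controls and constant drift $\omega$. Bloch vectors are carried by the rotation $R(t)$, with $R(0)=I$, whose angular velocity is $\Omega=(u_1,u_2,\omega)$. The *transfer angle* and the *energy* of a control on $[0,T]$ are

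$$\theta(u)=\arccos\big(\hat z\cdot R(T)\hat z\big),\qquad E(u)=\int_0^T|u|^2dt .$$

The initial and target states are $\rho_0=I/2+pS_z$ and $\sigma=I/2-qS_z$, with $|p|,|q|\le1$. For a qubit, the Uhlmann–Jozsa fidelity equals $\operatorname{tr}\rho\sigma+2\sqrt{\det\rho\det\sigma}$, [13]. Since (1) preserves $\det\rho$,

$$\mathcal F(\rho(T),\sigma)=\mathcal F(\rho_0,\sigma)+\Delta\sin^2\frac{\theta(u)}2,\qquad \Delta=pq.\tag{2}$$

## III. Formulation of the Optimal Control Problem

For $T>0$ and $\eta\ge0$, the problem is

$$(P_1)\qquad\text{minimize }\ J(u)=-\mathcal F(\rho(T),\sigma)+\eta E(u)\ \text{ subject to (1)}.$$

A general bound $u_{\max}$ reduces to (1) on replacing $(T,\omega,\eta)$ by $(u_{\max}T,\ \omega/u_{\max},\ u_{\max}\eta)$. If $\Delta\le0$, the zero control is optimal, so we take $\Delta>0$.

The admissible controls form a convex, weakly compact subset of $L^2$. On it, $u\mapsto R(T)$ is weakly continuous and $E$ is weakly lower semicontinuous. Hence the attainable angles form an interval $[0,\theta_{\max}]$, on which

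$$\mathcal E(\theta)=\min\{E(u):\theta(u)=\theta\}$$

is well defined and lower semicontinuous.

The drift does not change the polar angle, so

$$\theta(u)\le\int_0^T|u|\,dt\le\sqrt{T\,E(u)}.\tag{3}$$

If $\omega=0$, constant controls with $u_1=u_2$ attain these bounds. Then $\mathcal E=\theta^2/T$ and $\theta_{\max}=\min(\pi,\sqrt2\,T)$. Changing the signs of both $u_2$ and $\omega$ preserves $\theta(u)$. We therefore assume $\omega>0$.

## IV. Extremals of the Maximum Principle

### A. The reduced Hamiltonian

Let $P$ and $\lambda$ be the Bloch vectors of the state and of the matrix adjoint, with $\lambda(T)=-q\hat z$. The Pontryagin function is $\frac12\Omega\cdot(P\times\lambda)-\eta|u|^2$. The vector $P\times\lambda$ has constant length $\Delta\sin\theta(u)$. When it is nonzero, its direction $h$ satisfies

$$\dot h=\Omega\times h,\qquad h(0)\cdot\hat z=h(T)\cdot\hat z=0,\tag{4}$$

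and $u$ maximizes $u\cdot h-\kappa|u|^2/2$, with $\kappa=4\eta/(\Delta\sin\theta(u))$. For $\kappa=0$ these are the switching equations of [12]. They motivate our construction, but no proof below uses their necessity.

Fix $\kappa\ge0$ and let $g(x)=\max_{|v|\le1}(xv-\kappa v^2/2)$. This function is even and strictly increasing on $[0,\infty)$. At the maximizer $v$ we have $g(x)\ge\kappa v^2/2$, with equality if $|x|\le\kappa$.

Write $h=r\,e(\alpha)+z\hat z$ with $r=\sqrt{1-z^2}$. Reading $0/0$ as $0$, put

$$m_i=\max(\kappa,r|e_i|),\qquad v_i=\frac{re_i}{m_i},\qquad a=\sum_{i=1}^2\frac{e_i^2}{m_i}=\frac{v\cdot e}{r}.\tag{5}$$

The maximizing control is $v$, and the maximized Hamiltonian is

$$\mathcal H(z,\alpha)=\omega z+g(re_1)+g(re_2)=\omega z+ar^2-\tfrac\kappa2|v|^2.\tag{6}$$

With $u=v$, the differential equation in (4) reads

$$\dot\alpha=\mathcal H_z=\omega-az,\qquad \dot z=-\mathcal H_\alpha=-r\,v\cdot e'.\tag{7}$$

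Three properties follow from (5).

- **(H1)** We have $a\ge1/\max(1,\kappa)$, and $a$ is nondecreasing in $|z|$. Thus $\mathcal H$ is strongly concave in $z$, and $\mathcal H_z\ge\omega$ for $z\le0$.
- **(H2)** $\mathcal H$ is even and $\pi/2$-periodic in $\alpha$. It is nondecreasing on $[0,\pi/4]$, since $\mathcal H_\alpha=r^2e_1e_2(1/m_2-1/m_1)$ inside this interval.
- **(H3)** $\mathcal H$, $a$ and $\mathcal H_z$ are jointly continuous in $(z,\alpha,\kappa)$ for $|z|<1$ and $\kappa\ge0$.

### B. Principal extremals

For an initial azimuth $b\in[0,\pi/4]$, set

$$K=\mathcal H(0,b),\qquad K_c=\max_{|z|\le1}\mathcal H(z,0),\qquad L=[b,\tfrac\pi2-b]+\tfrac\pi2\mathbb Z .$$

Let $\zeta(\alpha)$ be the smallest root of $\mathcal H(\zeta,\alpha)=K$.

On $L$ we have $\mathcal H(-1,\alpha)<K\le\mathcal H(0,\alpha)$, so the root exists and lies in $(-1,0]$. If $K\le K_c$, then by (H2) it also exists off $L$, where it is nonnegative. If $K<K_c$, then $\zeta<1$ and $\mathcal H_z(\zeta,\alpha)>0$ everywhere.

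We use two types of arcs of the curve $z=\zeta(\alpha)$:

$$\mathsf S_n\ (n\ge0):\quad b\le\alpha\le(n+1)\tfrac\pi2-b,\qquad\qquad \mathsf P_n\ (n\ge1):\quad b\le\alpha\le n\tfrac\pi2+b .$$

Except for $\mathsf S_0$, we require $K\le K_c$. Every arc begins and ends at $z=0$. Its *duration*, *angle* and *energy* are

$$(T_*,\ \psi,\ E_*)=\int\frac{(1,\ a,\ |v|^2)}{\mathcal H_z(\zeta(\alpha),\alpha)}\,d\alpha .\tag{8}$$

An arc is a **principal extremal** if $0<\psi\le\pi$. Its duration is then finite by (H1). Parametrized by $dt=d\alpha/\mathcal H_z$, it solves (7) almost everywhere and defines an admissible control $u_*=v$.

For $\kappa\ge1$ the constraint is inactive and $\zeta\equiv0$. We recover the resonant pulse of [4], [5]:

$$u_*(t)=e(b+\omega t)/\kappa,\qquad T_*=\kappa\psi.\tag{9}$$

The next lemma is analogous to Montgomery's phase formula for the rigid body, [14].

**Lemma 1.** *A principal extremal has $\theta(u_*)=\psi$.*

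*Proof.* For any control and any Lipschitz function $\alpha(t)$,

$$\tfrac{d}{dt}e'-\Omega\times e'=(\omega-\dot\alpha)\,e-(u\cdot e)\,\hat z.\tag{10}$$

Along the extremal, the right side is $-a\nu$, where $\nu=h\times e'=r\hat z-ze$. By (4), it follows that $\dot\nu-\Omega\times\nu=ae'$. The vector $d=R\hat z$ therefore satisfies

$$\tfrac d{dt}(d\cdot\nu)=a\,d\cdot e',\qquad \tfrac d{dt}(d\cdot e')=-a\,d\cdot\nu .$$

Since $\nu=\hat z$ at both ends, $d(T_*)\cdot\hat z=\cos\int a\,dt=\cos\psi$. ∎

### C. Closed forms for $\kappa=0$

Let $\xi=\cos b-\sin b\in[0,1]$. Then $K=\sqrt{2-\xi^2}$ and $K_c=\sqrt{1+\omega^2}$. Put

$$N=\sqrt{2+\omega^2},\qquad D=\sqrt{\omega^2+\xi^2},\qquad Q=\sqrt{D^2-1}.$$

The condition $K\le K_c$ means $D\ge1$, and $Q$ is needed only in that case. Let $(\tau_0,\psi_0)$ and $(\tau,\psi_1)$ be the durations and angles of $\mathsf S_0$ and $\mathsf P_1$. We claim that

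$$\psi_0=2\arcsin\frac\xi D,\qquad \tau_0=\frac2N\arctan\frac{N\xi}{\omega K},\tag{11}$$

$$\psi_1=2\arcsin\frac1D,\qquad \tau=\frac2N\Big(\arctan\frac\omega N+\arctan\frac K{NQ}\Big),\tag{12}$$

where $\arctan(K/0)=\pi/2$. Up to normalization, $\tau$ is the time between switchings computed in [12].

By periodicity it suffices to work on $0<\alpha<\pi/2$, where $v=(1,1)$. With $f=e_1+e_2$ and $w=e_2-e_1$, we have

$$K=\omega z+rf,\qquad r\mathcal H_z=\omega r-zf,\qquad (r\mathcal H_z)^2=\omega^2+f^2-K^2=D^2-w^2 .$$

Since $a=f/r$ and $dw=f\,d\alpha$, we get $d\psi=dw/\sqrt{D^2-w^2}$. Integration over $|w|\le\xi$ and $|w|\le1$ gives the two angles.

For the durations, let $W=h_2-h_1$. Equation (4) gives $\dot z=W$ and $\dot W=\omega K-N^2z$, so $Z=\dot W+iNW$ satisfies $\dot Z=iNZ$. The number $Z$ is positive at $\alpha=\pi/4$ and lies in the upper half-plane for $\pi/4<\alpha\le\pi/2$.

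At $\alpha=\pi/2-b$ we have $Z=\omega K+iN\xi$. At $\alpha=\pi/2$,

$$h=\frac{(0,\ K+\omega Q,\ \omega K-Q)}{1+\omega^2},\qquad Z=\frac{(N+i\omega)(NQ+iK)}{1+\omega^2}.$$

Taking arguments and using the symmetry about $\alpha=\pi/4$ gives $\tau_0$ and $\tau$.

## V. Sufficient Conditions of Optimality

Geometric speed limits bound a distance by the length of the state trajectory, [15]. We apply this idea to an auxiliary vector whose azimuth is free, apart from one scalar condition.

**Lemma 2.** *For every control $u$ on $[0,T]$ there is a number $c(u)$ such that each Lipschitz function $\alpha$ with $\alpha(0)+\alpha(T)=c(u)$ satisfies*

$$\theta(u)\le\int_0^T\sqrt{(\dot\alpha-\omega)^2+(u\cdot e(\alpha))^2}\;dt.\tag{13}$$

*Proof.* By (10), the right side is the length of the curve $R(t)^{-1}e'(\alpha(t))$ on the unit sphere. Write $R(T)=R_z(\varphi_1)R_x(\theta)R_z(-\varphi_0)$ in Euler angles, with $\theta=\theta(u)$, and take $c(u)=\varphi_0+\varphi_1$.

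With $\beta=\alpha(0)-\varphi_0$, the endpoints of the curve have scalar product

$$e'(-\beta)\cdot R_x(\theta)e'(\beta)=\cos\theta\cos^2\beta-\sin^2\beta\le\cos\theta .$$

Their spherical distance is therefore at least $\theta$. ∎

**Theorem 1.** *Consider a principal extremal of duration $T$, with parameter $\kappa$, angle $\psi$ and energy $E_*$. Every admissible control $u$ on $[0,T]$ satisfies the following.*

*(a) $2(\theta(u)-\psi)\le\kappa\,(E(u)-E_*)$.*

*(b) If $\theta(u)\ge\psi$, then $\theta(u)^2-\psi^2\le\kappa\psi\,(E(u)-E_*)$.*

*(c) If $\kappa=0$ and $\theta(u)=\psi$, then $|u_1|=|u_2|=1$ almost everywhere. In particular, for $\kappa=0$ the angle $\psi$ cannot be reached in less time than $T$.*

*Proof.* **Step 1: periodic extension.** For type $\mathsf S_0$, redefine $\zeta=0$ off $L$. For every type, extend $\alpha(t)$ to $\mathbb R$ by $dt=d\alpha/\mathcal H_z(\zeta(\alpha),\alpha)$, and evaluate $z,v,a$ along this path. Then $\dot\alpha=\omega-az\ge0$.

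The functions $a$ and $|v|^2$ have a period $\tau$, during which $\alpha$ advances by $\pi/2$. In the first period, $\alpha$ lies in $L$ on an interval $[0,\tau_0]$ and outside $L$ on $(\tau_0,\tau)$. The duration $T$ is $n\tau$ or $n\tau+\tau_0$.

**Step 2: comparison of time windows.** By (6),

$$\ell:=a-\tfrac\kappa2|v|^2=\mathcal H-z\dot\alpha .$$

On $L$ we have $\mathcal H=K$ and $z\le0$. Off $L$ we have $\mathcal H\le K$ and $z\ge0$. Hence $\ell\ge\ell(0)=K$ on $L$, and $\ell\le\ell(0)$ off $L$.

The same comparison holds for $|v|^2$. By symmetry, take $\alpha\in[0,\pi/4]$. Write $(x,y)=(re_1,re_2)$ and $(x_0,y_0)=(\cos b,\sin b)$.

- *Off $L$.* Here $\alpha<b$, so $y\le y_0$ and $v_2\le v_2(0)$. If $x_0\ge\kappa$, then $v_1\le1=v_1(0)$. Otherwise $|v|\le1/\kappa=|v(0)|$.
- *On $L$.* Here $g(x)+g(y)=K-\omega z\ge g(x_0)+g(y_0)$. If $y<y_0$, then also $x=y\cot\alpha<x_0$, a contradiction. Thus $v_2\ge v_2(0)$. If $x\ge\kappa$, then $v_1=1\ge v_1(0)$. Otherwise $\frac\kappa2|v|^2=g(x)+g(y)\ge K\ge\frac\kappa2|v(0)|^2$.

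The comparison therefore holds for $a=\ell+\frac\kappa2|v|^2$ too.

Let $\phi$ be either $\ell$ or $a$. Full periods contribute equally to its integral over any window of length $T$. Over a remaining interval of length $\tau_0$, the integral of $\phi-\phi(0)$ is at most the integral of its positive part over one period. That value is attained on $[0,\tau_0]$. Consequently, for every $t_0$,

$$A:=\int_{t_0}^{t_0+T}a\,dt\le\psi,\qquad \int_{t_0}^{t_0+T}\ell\,dt\le\psi-\tfrac\kappa2E_*.\tag{14}$$

**Step 3: a pointwise inequality.** For $w\in[-1,1]^2$, the Cauchy–Schwarz inequality gives $(w\cdot e)^2\le a\sum m_iw_i^2$. Moreover, $m_i>\kappa$ only if $|v_i|=1$. Hence

$$\frac{(w\cdot e)^2}a-\kappa|w|^2\le\sum(m_i-\kappa)w_i^2\le\sum(m_i-\kappa)v_i^2=ar^2-\kappa|v|^2.\tag{15}$$

Since $(\dot\alpha-\omega)^2/a=az^2$, we obtain

$$\frac{(\dot\alpha-\omega)^2+(w\cdot e)^2}{a}+a\le2\ell+\kappa|w|^2.\tag{16}$$

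**Step 4: conclusion.** The map $t_0\mapsto\alpha(t_0)+\alpha(t_0+T)$ is continuous and onto $\mathbb R$. Choose $t_0$ where it equals $c(u)$, and apply Lemma 2 to $\alpha(t_0+\cdot)$. The Cauchy–Schwarz inequality with weight $a$, followed by (16) with $w=u(t)$ and by (14), gives

$$\frac{\theta(u)^2}A+A\le2\psi+\kappa\,(E(u)-E_*).\tag{17}$$

The left side is at least $2\theta(u)$, which proves (a). If $\theta(u)\ge\psi\ge A$, it is at least $\theta(u)^2/\psi+\psi$, which proves (b).

In case (c), equality holds in (17), and thus in (15) almost everywhere. Since $m_i>0$ almost everywhere, $u_i^2=1$. A faster transfer, followed by the zero control, would contradict this. ∎

## VI. Solution of the Optimal Control Problem

### A. Existence of principal extremals

For each $\kappa$, we arrange the arcs along one parameter $s\ge0$:

- for $s\in[2n,2n+1]$, take $\mathsf S_n$ with $b=\frac\pi4(2n+1-s)$;
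- for $s\in[2n+1,2n+2]$, take $\mathsf P_{n+1}$ with $b=\frac\pi4(s-2n-1)$.

Both endpoints of the $\alpha$-interval are continuous in $s$, and its length is at least $\pi s/4$. Since $d\psi/d\alpha\ge a/(\omega+a)$, property (H1) gives

$$\psi\ge\frac{\pi s}{4\,(1+\omega\max(1,\kappa))}.\tag{18}$$

Call $(s,\kappa)$ *regular* if $s\le1$ or $K<K_c$. At $s=1$ we have $K=\mathcal H(0,0)<K_c$, so the regular set is open in $[0,\infty)^2$. On it, $T_*$ and $\psi$ are continuous by (H3). Define $\hat\psi=\min(\psi,\pi)$ on the regular set and $\hat\psi=\pi$ elsewhere.

**Lemma 3.** *At a boundary point of the regular set, $\psi=\infty$ if $\kappa>0$, and $\psi\ge\pi$ if $\kappa=0$. The function $\hat\psi$ is continuous.*

*Proof.* At such a point $K=K_c$, and the arc contains a full period. Let $z_c$ maximize $\mathcal H(\cdot,0)$. By (H2), $\zeta\le z_c$.

If $\kappa=0$, then $z_c=\omega/\sqrt{1+\omega^2}<1$ and $D=1$. By (12), a full period has angle $\pi$.

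Let $\kappa>0$. If $z_c=1$, then $\mathcal H_z(1,0)=\omega-1/\kappa\ge0$, so $K_c=\omega\ge1/\kappa$. This contradicts $K\le1/(2\kappa)$. Hence $z_c<1$ and $\mathcal H_z(z_c,0)=0$. From (H1) and $|\mathcal H_\alpha|\le|\alpha|/\kappa$,

$$K_c=\mathcal H(\zeta,\alpha)\le K_c-\frac{(\zeta-z_c)^2}{2\max(1,\kappa)}+\frac{\alpha^2}{2\kappa}.$$

Thus $\zeta-z_c=O(|\alpha|)$. Since $\mathcal H_z$ is locally Lipschitz, $\mathcal H_z(\zeta,\alpha)=O(|\alpha|)$, and the integral for $\psi$ diverges.

Finally, let regular points approach the boundary point. Their functions $\zeta$ converge pointwise by strict concavity, so the integrands for $\psi$ converge in $(0,\infty]$. Fatou's lemma gives $\liminf\psi\ge\pi$. ∎

We use the planar case of Browder's continuation theorem, [16]. If $G$ is continuous on $[0,S]\times[0,1]$, with $G(0,\cdot)<0<G(S,\cdot)$, then its zero set contains a connected set meeting both $[0,S]\times\{0\}$ and $[0,S]\times\{1\}$.

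**Lemma 4.** *Let $(\kappa_l,\theta_l)$, $0\le l\le1$, be a continuous path in $[0,\infty)\times(0,\pi)$. Suppose that all regular arcs with $(\kappa,\psi)=(\kappa_0,\theta_0)$ have duration at most $T$, and all those with $(\kappa,\psi)=(\kappa_1,\theta_1)$ have duration at least $T$. Then some regular principal extremal of duration $T$ has $(\kappa,\psi)$ on the path.*

*Proof.* Apply the continuation theorem to $G(s,l)=\hat\psi(s,\kappa_l)-\theta_l$, with $S$ large, using (18) and Lemma 3. All zeros are regular. The duration is therefore continuous on the connected set, and takes the value $T$. ∎

### B. The minimum energy

**Theorem 2.** *Fix $T>0$.*

*(a) Every $\theta\in(0,\theta_{\max}]$ is the angle of a principal extremal of duration $T$. Every such extremal has energy $\mathcal E(\theta)$.*

*(b) $\mathcal E$ is strictly increasing and is a convex function of $\theta^2$. Hence it is a strictly convex function of the fidelity.*

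*(c) The inequality in Theorem 1(b) holds for all admissible controls.*

*Proof.* (a) For $\theta<\pi$, apply Lemma 4 with the constant angle $\theta$ and with $\kappa$ running from $0$ to $\max(1,T/\theta)$. At $\kappa=0$ the duration is at most $T$, by Theorem 1(c). At the other end it is at least $T$, by (9).

For $\theta=\pi$, take the extremals just obtained for angles $\theta_j\uparrow\pi$. Their $\kappa_j$ are bounded by construction and their $s_j$ by (18), so a subsequence converges. A regular limit is the required extremal.

If the limit is not regular, Fatou's lemma and Lemma 3 show that it has $\kappa=0$, angle $\pi$ and duration $T_*\le T$. For large $j$ we have $a\ge1$. Fatou's lemma applied to $(a-1)/\mathcal H_z$ then gives $\pi-T_*\le\pi-T$. Thus $T_*=T$.

The energy is minimal by Theorem 1(a) if $\kappa>0$, and by Theorem 1(c) if $\kappa=0$.

(b) If $0<\theta<\theta_{\max}$, Theorem 1(a) forces $\kappa>0$ and gives a supporting line of $\mathcal E$ with slope $2/\kappa$. So $\mathcal E$ is convex and strictly increasing. Being lower semicontinuous, it is continuous on $[0,\theta_{\max}]$.

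Put $f(y)=\mathcal E(\sqrt y)$. This function is locally Lipschitz in the interior, with $f'(y)=1/(\kappa\theta)$ wherever it is differentiable. Fix $y_1$, and for $y<y_1$ let

$$\chi(y)=\frac{f(y_1)-f(y)}{y_1-y}.$$

Theorem 1(b) says that $\chi\ge f'$ almost everywhere. Hence $\chi'=(\chi-f')/(y_1-y)\ge0$. The chord slopes are nondecreasing, so $f$ is convex.

The function $\sin^2(\sqrt y/2)$ has derivative $\sin\theta/(4\theta)$, so it is increasing and strictly concave on $[0,\pi^2]$. Its inverse is strictly convex, and the last claim follows from (2).

(c) For $\kappa=0$ this is Theorem 1(a). For $\kappa>0$, Theorem 1(a) bounds the left derivative of $f$ at $\psi^2$ by $1/(\kappa\psi)$. Convexity gives $f(y)\ge f(\psi^2)+(y-\psi^2)/(\kappa\psi)$ for $y\le\psi^2$, which is the remaining case. ∎

### C. The global minimizer

**Theorem 3.** *Let $\eta>0$. If $\Delta T\le4\eta$, the zero control solves $(P_1)$. If $\Delta T>4\eta$, there is a principal extremal with*

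$$T_*=T,\qquad \Delta\,\kappa\sin\psi=4\eta.\tag{19}$$

*Every principal extremal satisfying (19) is a global minimizer of $(P_1)$, and all global minimizers share its fidelity and energy.*

*Proof.* By (3), $\Delta\sin^2(\theta(u)/2)\le\Delta TE(u)/4$, which proves the first claim.

If $\Delta T>4\eta$, apply Lemma 4 to the path $\kappa=4\eta/(\Delta\sin\theta)$, $\varepsilon\le\theta\le\pi-\varepsilon$. For small $\varepsilon$, both ends have $\kappa\ge1$. By (9), the duration there is $4\eta\theta/(\Delta\sin\theta)$. This is below $T$ at the first end and above $T$ at the second, so (19) has a solution.

Given a solution and any admissible $u$, strict concavity in $\theta^2$ and Theorem 2(c) give

$$\Delta\Big(\sin^2\frac{\theta(u)}2-\sin^2\frac\psi2\Big)\le\frac{\Delta\sin\psi}{4\psi}\big(\theta(u)^2-\psi^2\big)\le\eta\,(E(u)-E_*).$$

Thus $J(u)\ge J(u_*)$. Equality forces $\theta(u)=\psi$, and then $E(u)=E_*$. ∎

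For $\eta=0$, Theorem 2(a) with $\theta=\theta_{\max}$ solves $(P_1)$.

**Higher spins.** Let the operators in (1) represent any spin, and let $\rho_0$ and $\sigma$ commute with $S_z$. By the Euler decomposition and unitary invariance, the fidelity is $\Phi(\theta(u))$, where $\Phi(\theta)=\mathcal F(e^{-i\theta S_x}\rho_0e^{i\theta S_x},\sigma)$. Problem $(P_1)$ thus reduces to minimizing $-\Phi+\eta\mathcal E$ over an interval. By Theorem 2(a), it is again solved by the zero control or a principal extremal.

## VII. Application of the Optimality Conditions

By Theorem 3, a principal extremal with $\kappa>0$ and $\psi<\pi$ is exactly optimal for the horizon $T_*$ and the weight $\eta_*=\Delta\kappa\sin\psi/4$.

The fidelity changes at a rate of at most $1$, and $|u|^2\le2$. Passing from $(T_*,\eta_*)$ to $(T,\eta)$ therefore changes the cost of any control by at most

$$\delta=(1+2\eta)|T-T_*|+2T_*|\eta-\eta_*|.$$

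Hence the extremal, truncated or extended by zero to $[0,T]$, satisfies

$$J(u_*)-\min J\le2\delta.\tag{20}$$

**Algorithm** (for $\eta>0$ and tolerance $\varepsilon>0$).

- **Step 1 – Zero control.** If $\Delta T\le4\eta$, return $u=0$.
- **Step 2 – Resonant control.** Solve $\theta/\sin\theta=\Delta T/(4\eta)$ on $(0,\pi)$. If $\theta\le T$, return $u=(\theta/T)\,e(\omega t)$.
- **Step 3 – Saturated control.** Evaluate (8) at the regular points of a grid on $0\le s\le4(1+\omega)$, $4\eta/\Delta\le\kappa\le1$.
- **Step 4 – Stopping test.** If some point has $0<\psi<\pi$ and $2\delta<\varepsilon$, return its control. Otherwise halve the mesh and repeat Step 3.

If Step 3 is reached, (9) shows that every solution of (19) has $\kappa<1$. By (18) and (19), it lies in the rectangle. It is regular because $\psi<\pi$, and $\delta$ is continuous and vanishes there. The algorithm therefore terminates, and its output is globally $\varepsilon$-optimal by (20).

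## VIII. Analytical Results

### A. Minimum time

**Theorem 4.** *For every $\theta\in(0,\pi]$ there is a principal extremal with $\kappa=0$ and angle $\theta$. Its duration is the minimum time needed to reach $\theta$. In terms of (11) and (12), the minimum inversion time $T_\pi$ is as follows.*

*(a) If $\cot\frac\pi{2n}\le\omega\le\csc\frac\pi{2n}$ with $n\ge1$, then $T_\pi=n\tau$, with $D=\csc\frac\pi{2n}$.*

*(b) If $\csc\frac\pi{2n}\le\omega\le\cot\frac\pi{2n+2}$ with $n\ge2$, then $T_\pi=n\tau+\tau_0$, with $D=\csc\gamma$. Here $\gamma\in[\frac\pi{2n+2},\frac\pi{2n}]$ solves $\sin n\gamma=\omega\sin\gamma$.*

*In both cases $\xi=\sqrt{D^2-\omega^2}$. These intervals cover all $\omega>0$. In particular,*

$$T_\pi=\frac{\pi+2\arctan\big(\omega/\sqrt{2+\omega^2}\big)}{\sqrt{2+\omega^2}}\qquad(0<\omega\le1).$$

*Proof.* Minimality is Theorem 1(c). For $\theta<\pi$, existence follows from the continuity of $\hat\psi(\cdot,0)$ and (18). It remains to exhibit arcs of angle $\pi$.

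In (a), the condition on $\omega$ says exactly that $0\le\xi\le1$. The arc $\mathsf P_n$ then has angle $n\psi_1=\pi$.

In (b), the ratio $\sin n\gamma/\sin\gamma$ takes the values $\cot\frac\pi{2n+2}$ and $\csc\frac\pi{2n}$ at the ends of the interval, so $\gamma$ exists. Then $\xi=\cos n\gamma/\sin\gamma\in[0,1]$. The arc $\mathsf S_n$ has angle $n\psi_1+\psi_0=2n\gamma+(\pi-2n\gamma)=\pi$.

The displayed formula is (a) with $n=1$, where $Q=0$. ∎

### B. The benchmark of [2]

The example in [2] has $\Delta=1$, $T=1$, $\omega=10^{-3}$ and $\eta=10^{-2}$. The numbers below are values of closed-form expressions.

By (11), $\tau_0=1$ has a solution with $\xi<10^{-3}$, so $\sin b>0.7$. On this $\mathsf S_0$ arc, Step 2 of Theorem 1 gives $h_1,h_2\ge\sin b$. Both controls thus remain saturated for every $\kappa\le\sin b$, and the same arc is a principal extremal for all these $\kappa$.

Its angle satisfies $\sin(\psi/2)=(\sqrt2/N)\sin(N/2)$, so $\psi\approx1.414$. Condition (19) requires $\kappa\approx0.0405$, which is in the allowed range. By Theorem 3, a global minimizer is

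$$u_*\equiv(1,1),\qquad \mathcal F=\frac2{N^2}\sin^2\frac N2\approx0.422,\qquad J\approx-0.402 .$$

The target population $0.9995$ reported in [2] cannot be attained with the stated model and data. Indeed, (3) already gives $\mathcal F\le\sin^2(1/\sqrt2)<0.423$. That computation may have used a different scale of time or amplitude.

## IX. Conclusion

We have solved the fidelity–energy problem globally for a spin with two equally bounded controls, when the initial and target states commute with the drift. Within the family of principal extremals, the boundary conditions of the maximum principle are sufficient for optimality, and they have a solution whenever the zero control is not optimal. The same family gives the minimum energy at every fidelity and the minimum inversion time at every field strength.

The proof uses the symmetry of the square and the freedom of the initial and final phases. Unequal bounds, states with coherences and dissipative dynamics are not covered. Lemma 2 does not depend on the control set, so it may also be useful for unequal bounds.
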